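# BRST Cohomology and Triangular Matrices

Claude

*Autonomous unpublished manuscript*

> ABSTRACT. Lian and Zuckerman proved that the BRST cohomology of a conformal quantum operator algebra of central charge 26 is a Batalin–Vilkovisky algebra. We reprove this by writing every circle product, the Wick product included, as an ordinary commutator of $2\times2$ triangular matrices. The product is then commutative and associative on cohomology because $x-y=(x-z)-(y-z)$, and the BV operator has order two because $x=z+(x-z)$. The proof needs no rational functions, no skew-symmetry or associator formula, and no Jacobi identity for vertex algebras.

## 1 Introduction

The Wick product of quantum operators is neither commutative nor associative, but it becomes both in the BRST cohomology of a string background. Witten [W] found the resulting ring in ghost number zero, and studied its symmetries with Zwiebach [WZ]. Lian and Zuckerman [LZ1] then showed that one coefficient of the field $b(z)$ makes the whole cohomology a Batalin–Vilkovisky (BV) algebra. In [LZ2, Theorems 4.5 and 5.2] they proved this for commutative quantum operator algebras, where no identities among iterated products are assumed. They obtain the commutator and the associator of the Wick product by re-expanding rational functions, and show that both are exact. A third computation gives the order of the BV operator.

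The shortest proofs we know are those of Penkava and Schwarz [PS] and Akman [A2, Proposition 3.4]. See also [Fi, §2], [R, §4.5.6], and the operadic treatments [G], [H]. The short proofs start from the fact that the complex is a vertex algebra [B], and use the Jacobi identity or its consequences. For a quantum operator algebra, that fact is a theorem of Li [Li, Theorem 3.2.10]. Li shows that the left multiplications are mutually local, and then derives in turn skew-symmetry, associativity and the Jacobi identity.

The purpose of this paper is to do without both the expansions of [LZ2] and the passage through vertex algebras. If the vertex algebra identities are granted, the arguments of [PS] and [A2] are about as brief as our sections 4 and 5. The saving is that those identities and their proofs are replaced by Lemma 2.3, which uses only the binomial theorem.

In section 2, we place a quantum operator $t$ in the corner of a $2\times 2$ matrix, and attach to each quantum operator $u$ diagonal matrices $u_n$ such that $u\circ_nt=[u_n,t]$. We know of no earlier use of this device for the present theorem. Part (iv) of Lemma 2.3 is a matrix form of one case of Li's first step [Li, Proposition 3.2.9]. A similar double residue occurs, for the Virasoro field, in [LZ2, Lemma 4.2].

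In section 3, we recall the BRST complex. The earlier proofs all begin after this point, and a reader who knows the complex needs only the statement of Proposition 3.2. We include the standard verifications so that no lemma of [LZ2] is assumed. The only result we quote is the Virasoro structure of the free ghost system [FMS].

In section 4, we prove that the cohomology is commutative and associative. The reduction to weight zero is classical, and we use it as Akman does. The last step, that a unital algebra with commuting left multiplications is commutative and associative, is in [Li, Remark 2.2.5]; compare [Fi, §2].

In section 5, we prove the BV property. The identity that does this is due to Lian and Zuckerman [LZ1, Lemma 2.1], [LZ2, Lemma 5.3]. In matrix form its proof is one line.

## 2 Quantum Operators as Matrices

Let $V$ be a complex vector space with two $\mathbf Z$-gradings, the degree $|\cdot|$ and the weight $\|\cdot\|$. A homogeneous *quantum operator* is a series $u=u(z)=\sum_{n\in\mathbf Z}u(n)z^{-n-1}$ that maps $V$ into $V((z))$, where $u(n)\in\operatorname{End}V$ has degree $|u|$ and weight $\|u\|-n-1$. For the bounded spaces of [LZ2], the condition $u(z)V\subset V((z))$ is automatic. Finite sums of such series form the space $QO(V)$.

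*Notations: All commutators and derivations are graded by degree, and elements in formulas are homogeneous. The symbol $\pm$ is the sign produced by permuting them. We write $\partial=d/dz$, and $\operatorname{Res}_x$ for the coefficient of $x^{-1}$. We expand $(x-z)^n$ in nonnegative powers of $z$, and $(-z+x)^n$ in nonnegative powers of $x$.*

**Definition 2.1** [LZ2] The *circle products* on $QO(V)$ are
$$u\circ_nv=\operatorname{Res}_x\Big(u(x)v(z)(x-z)^n-(-1)^{|u||v|}v(z)u(x)(-z+x)^n\Big),\qquad n\in\mathbf Z. \tag{2.1}$$
A *quantum operator algebra* (QOA) is a graded subspace of $QO(V)$ that contains $1$ and is closed under these products. We say that $u$ and $v$ *commute* if $(x-y)^N[u(x),v(y)]=0$ for some $N\ge0$. A QOA is *commutative* if any two of its elements commute.

The product $u\circ_nv$ has degree $|u|+|v|$ and weight $\|u\|+\|v\|-n-1$. The *Wick product* is
$$:\!uv\!:\;=u\circ_{-1}v=u^-v\pm vu^+,$$
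where $u^-$ and $u^+$ collect the nonnegative and the negative powers of $z$ in $u$. It has $1$ as a two-sided unit.

We work in the associative algebra of $\mathbf C[z,z^{-1}]$-linear endomorphisms of
$$V((z))\oplus V[z,z^{-1}].$$
Linear operators on $V$, such as the coefficients $u(n)$, act diagonally. A quantum operator $t$ maps the second summand to the first, and we identify it with the matrix $\begin{pmatrix}0&t\\0&0\end{pmatrix}$.

**Definition 2.2** For $u\in QO(V)$ and $n\in\mathbf Z$, put
$$u_n=\operatorname{Res}_x\,u(x)e_n(x),\qquad e_n(x)=\begin{pmatrix}(x-z)^n&0\\0&(-z+x)^n\end{pmatrix}.$$

The upper entry of $u_n$ is the power series $\sum_{k\ge0}\binom nk(-z)^ku(n-k)$, so it acts on $V((z))$. The lower entry is $\sum_{k\ge0}\binom nk(-z)^{n-k}u(k)$. It acts on $V[z,z^{-1}]$ because each vector is killed by $u(k)$ for large $k$. In particular,
$$u_0=u(0),\qquad u_1=u(1)-zu(0).$$

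**Lemma 2.3** *Let $u,v,t\in QO(V)$, and let $A$ be a homogeneous linear operator on $V$.*

*(i) $u\circ_nt=[u_n,t]$.*

*(ii) $[A,u]_n=[A,u_n]$. Hence $[A,-]$ is a derivation of every circle product.*

*(iii) $(zu)_n=zu_n+u_{n+1}$.*

*(iv) If $(x-y)^N[u(x),v(y)]=0$, then*
$$\sum_{i=0}^N(-1)^i\binom Ni\,[u_{-1-i},v_{-1+i}]=0. \tag{2.2}$$

Proof: Multiplying out the matrices in (i) gives (2.1). Part (ii) holds because $A$ commutes with $e_n(x)$, and the derivation property then follows from (i). Part (iii) is the identity $xe_n(x)=ze_n(x)+e_{n+1}(x)$.

For (iv), the binomial theorem for $x-y=(x-z)-(y-z)$ gives
$$\sum_{i=0}^N(-1)^i\binom Ni\,e_{-1-i}(x)\,e_{-1+i}(y)=(x-y)^N\,e_{-1-N}(x)\,e_{-1}(y).$$
In each entry, the coefficient of any power of $z$ is a Laurent polynomial in $x$ and $y$. So we may multiply by $[u(x),v(y)]$ and apply $\operatorname{Res}_x\operatorname{Res}_y$. The left side becomes the sum in (2.2), and the right side becomes zero. $\Box$

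## 3 The BRST Complex

**Definition 3.1** A *conformal QOA* of central charge $\kappa$ is a commutative QOA $O\subset QO(V)$ with an element $L$ of degree $0$ and weight $2$, such that $L\circ_0u=\partial u$ and $L\circ_1u=\|u\|u$ for $u\in O$, and
$$[L(m),L(n)]=(m-n)L(m+n-1)+\frac{\kappa}{12}m(m-1)(m-2)\,\delta_{m+n,2}. \tag{3.1}$$

In [LZ2], $L$ is given as a homomorphic image of the Virasoro field, which prescribes the products $L\circ_nL$. This implies (3.1). Indeed, for commuting $u,v$, expanding $x^m$ about $x=z$ modulo $(x-z)^N$ gives $[u(m),v]=\sum_{n\ge0}\binom mn z^{m-n}\,u\circ_nv$.

Let $\Lambda$ be the exterior algebra on symbols $b(n),c(n)$ with $n<0$. For $n\geq0$, let $b(n)$ and $c(n)$ act as the derivatives with respect to $c(-n-1)$ and $b(-n-1)$ respectively. Then $[b(m),c(n)]=\delta_{m+n,-1}$, and $[b(m),b(n)]=[c(m),c(n)]=0$. We grade $\Lambda$ so that $b(z),c(z)$ have degrees $-1,1$ and weights $2,-1$. Let $O(b,c)$ be the QOA they generate, and put
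$$X=-:\!\partial b\,c\!:-\,2:\!b\,\partial c\!:.$$
By [FMS], the coefficients of $X$ satisfy (3.1) with central charge $-26$, and
$$[X(m),\phi]=\big(z^m\partial+m\|\phi\|z^{m-1}\big)\phi\qquad(\phi=b,c). \tag{3.2}$$

For a conformal QOA $O$, let $C^*(O)=O(b,c)\otimes O$ act on $\Lambda\otimes V$, and put
$$T=X+L,\qquad J=\;:\!cL\!:+:\!b\,(:\!c\,\partial c\!:)\!:,\qquad Q=J(0).$$

**Proposition 3.2** (see [KO], [Fe], [FGZ], [LZ2])

*(i) $C^*(O)$ is a commutative QOA.*

*(ii) $T\circ_1u=\|u\|u$ for $u\in C^*(O)$.*

*(iii) $[Q,b]=T$.*

*(iv) If $\kappa=26$, then $Q^2=0$.*

Proof: (i) For commuting $u,v$, put $F=(x-z)^Nu(x)v(z)=\pm(x-z)^Nv(z)u(x)$. On each vector, the powers of both $x$ and $z$ in $F$ are bounded below. By (2.1), $u\circ_nv$ is the residue of $F\cdot\big((x-z)^{n-N}-(-z+x)^{n-N}\big)$. This vanishes for $n\ge N$. Evaluating it on each power of $x$ in $F$ gives
$$u\circ_{N-1-k}v=\frac1{k!}\,\partial_x^kF\big|_{x=z}\qquad(k\ge0). \tag{3.3}$$

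Suppose $t$ commutes with $u$ and $v$, and take $N$ large enough for all three pairs. Then $(x-y)^N(z-y)^N$ kills $[F,t(y)]$, so $(x-y)^{N+k}(z-y)^N$ kills its $k$-th derivative in $x$. By (3.3), $t$ commutes with every $u\circ_nv$. This is Dong's lemma [Li, Proposition 3.2.7]. Since $(x-y)[b(x),c(y)]=0$, it shows that $O(b,c)$ is commutative.

Elements of $C^*(O)$ commute because their tensor factors do. The Leibniz rule in (3.3) gives closure under the products:
$$(a\otimes u)\circ_n(a'\otimes u')=\pm\sum_{i+j=n-1}(a\circ_ia')\otimes(u\circ_ju'). \tag{3.4}$$
Finally, $z(\partial-[L(0),-])$ acts on $z^kO$ as the scalar $k$, so the sum of the spaces $z^kO$ is direct. Matrix elements of $O(b,c)$ in $\Lambda$ are Laurent polynomials, and it follows that $C^*(O)$ embeds in $QO(\Lambda\otimes V)$.

(ii) It suffices to show that $[T(0),u]=\partial u$ and $[T(1),u]=(z\partial+\|u\|)u$. By the Leibniz rule we may treat the two tensor factors separately. On $O$ these equations are part of Definition 3.1. On $O(b,c)$, both $[X(0),-]$ and $\partial$ are derivations of the circle products, the latter by integration by parts in (2.1). They agree on $b$ and $c$, which gives the first equation. Since $X(1)$ kills $1\in\Lambda$, (3.2) shows that it is the weight operator of $\Lambda$. This gives the second.

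(iii) The derivation $[b(m),-]$ kills $b$ and $L$, and sends $c$ to $z^m$. Hence
$$[b(m),J]=z^mL-z^m:\!b\,\partial c\!:+\,mz^{m-1}:\!bc\!:.$$
Take residues and integrate the last term by parts. The result is $[Q,b(m)]=T(m)$.

(iv) We use a familiar uniqueness argument (compare [A1]). *An operator $A$ that raises the degree in $\Lambda$ and satisfies $[A,b(n)]=0$ for all $n$ is zero.* To see this, let $\eta$ be a product of $k$ generators $c(n)$, tensored with a vector of $V$. By induction on $k$, the vector $A\eta$ is killed by all $b(n)$ with $n\ge0$, so it involves no $c$. Its degree in $\Lambda$ is positive, so it vanishes. The vectors $\eta$ generate $\Lambda\otimes V$ under the $b(n)$, and thus $A=0$.

For $\kappa=26$, the operator $T$ satisfies (3.1) with central charge zero. By (3.2), $[T(m),b(n)]=(m-n)b(m+n-1)$. Applying $[Q,-]$ and using (iii), we get
$$[[Q,T(m)],b(n)]=(m-n)T(m+n-1)-[T(m),T(n)]=0.$$
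Hence $[Q,T(m)]=0$. This says that $[Q^2,b(m)]=0$ for all $m$, and hence $Q^2=0$. $\Box$

## 4 The Cohomology Algebra

From here on, $O$ is any conformal QOA of central charge $26$. The operators
$$d=J\circ_0=[Q,-],\qquad \Delta=b\,\circ_1=[b_1,-]$$
act on $C^*(O)$, preserve weight, and have degrees $1$ and $-1$. We have $d^2=[Q^2,-]=0$, and the *BRST cohomology* $H^*(O)$ is the cohomology of $d$.

By Lemma 2.3(ii), $d$ is a derivation of all the circle products. They therefore descend to $H^*(O)$, and
$$d\Delta u+\Delta du=(db)\circ_1u=T\circ_1u=\|u\|u. \tag{4.1}$$

**Theorem 4.1** [W], [LZ1], [LZ2] *Each class in $H^*(O)$ has a representative of weight zero. Under the Wick product, $H^*(O)$ is a graded commutative associative algebra whose unit is the class of $1$. All other circle products vanish on $H^*(O)$.*

Proof: By (4.1), a cocycle of nonzero weight is exact, so $H^*(O)$ is concentrated in weight zero. Since $\circ_n$ changes the total weight by $-n-1$, it vanishes on $H^*(O)$ unless $n=-1$.

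Let $u,v,t$ be cocycles. Take the commutator of (2.2) with $t$. By Lemma 2.3(i),
$$\sum_{i=0}^N(-1)^i\binom Ni\Big(u\circ_{-1-i}(v\circ_{-1+i}t)-(-1)^{|u||v|}\,v\circ_{-1+i}(u\circ_{-1-i}t)\Big)=0.$$
Only the term $i=0$ survives in cohomology. Writing the product of classes by juxtaposition, we get
$$u(vt)=(-1)^{|u||v|}\,v(ut). \tag{4.2}$$
The class of $1$ is a two-sided unit, so $t=1$ gives commutativity. Commutativity and (4.2) then give
$$u(vt)=(-1)^{|v||t|}\,u(tv)=(-1)^{(|u|+|v|)|t|}\,t(uv)=(uv)t.\qquad\Box$$

## 5 The Batalin–Vilkovisky Operator

Write $l_u$ for left multiplication by $u$. A *BV algebra* is a graded commutative associative algebra with an operator $\Delta$ of degree $-1$, such that $\Delta^2=0$ and $[\Delta,l_u]-l_{\Delta u}$ is a derivation for every $u$.

**Theorem 5.1** [LZ1], [LZ2] *Applied to representatives of weight zero, $\Delta=b\,\circ_1$ defines an operator on $H^*(O)$. It makes $H^*(O)$ a BV algebra, naturally in $O$.*

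Proof: By (4.1), $\Delta$ anticommutes with $d$ on the subcomplex of weight zero. The cohomology of that subcomplex is $H^*(O)$, so $\Delta$ descends. The matrix $b_1=b(1)-zb(0)$ has square zero, so $\Delta^2=[b_1^2,-]=0$.

Apply Lemma 2.3(ii) and (iii) to $\Delta u=[b(1),u]-z[b(0),u]$:
$$(\Delta u)_{-1}=[b(1),u_{-1}]-z[b(0),u_{-1}]-[b(0),u_0]=[b_1,u_{-1}]-[b(0),u(0)].$$
On $C^*(O)$ we have $l_u=[u_{-1},-]$ and $\Delta=[b_1,-]$. Therefore
$$[\Delta,l_u]-l_{\Delta u}=\big[\,[b(0),u(0)],\,-\,\big]. \tag{5.1}$$
The right side is a derivation of the Wick product, by Lemma 2.3(ii). If $u$ is a cocycle of weight zero, each operator on the left descends to $H^*(O)$, and the derivation property descends with them.

For naturality, let $h:O\to O'$ be a homomorphism of conformal QOAs. By (3.4), $\mathrm{id}\otimes h$ preserves the circle products. It also preserves $1$, $b$ and $J$, so it commutes with $d$ and $\Delta$ and induces a homomorphism of BV algebras. $\Box$
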